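\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\NN}{N^{-\frac{2}{n-1}}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\bbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Approximating the ball by doubling a random sample]
{Intrinsic volume approximation of the Euclidean ball
by doubling a random sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
A short and elementary proof is given of the theorem of Besau and Hoehner that
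the Euclidean unit ball $B_n$ lies within distance
$C\frac{j}{n}V_j(B_n)N^{-2/(n-1)}$ of a polytope with at most $N$ vertices in
the $j$th intrinsic volume metric. The error of a rescaled random polytope is
bounded by the gain in expected intrinsic volume when the sample is doubled,
and the pigeonhole principle supplies a sample size for which this gain is
small. Neither the Blaschke--Petkantschin formula nor any asymptotic formula for
random polytopes is needed. The estimate is obtained for all $N\geq 12^{n-1}$,
and for large $N$ the constant $2+o(1)$ is lowered to $2\ln 2+o(1)$ as
$n\to\infty$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $K$ be a convex body in $\R^n$ and let $j\in[n]=\{1,\ldots,n\}$. According
to \emph{Kubota's formula}, the intrinsic volume $V_j(K)$ is an average of the
volumes of the $j$-dimensional shadows of $K$:
\[
  V_j(K)=\bbinom{n}{j}\int_{\Gr(n,j)}\vol_j(K|H)\,\dint\nu_j(H),
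  \qquad \bbinom{n}{j}=\frac{V_j(B_n)}{\vol_j(B_j)}.
\]
Here $B_n$ is the Euclidean unit ball, $\nu_j$ is the invariant probability
measure on the Grassmannian $\Gr(n,j)$, and $K|H$ is the orthogonal projection
of $K$ onto $H$; see \cite{SchneiderBook}. By comparing two bodies one shadow at
a time, Besau and Hoehner \cite{BH} arrived at the $j$th \emph{intrinsic volume
metric}
\begin{equation}\label{def:metric}
  \delta_j(K,L):=\bbinom{n}{j}\int_{\Gr(n,j)}
  \vol_j\big((K|H)\triangle(L|H)\big)\,\dint\nu_j(H).
\end{equation}
It equals $V_j(L)-V_j(K)$ if $K\subset L$, and $\delta_n$ is the symmetric
difference metric.

Among polytopes \emph{inscribed} in $B_n$ with at most $N$ vertices, the least
possible error is of order $jV_j(B_n)\NN$ for large $N$ \cite{BHK}. Ludwig,
Sch\"utt and Werner \cite{LSW} showed for $j=n$ that polytopes in
\emph{arbitrary position} do better by a factor of $n$. The main theorem of
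\cite{BH} gains this factor for every $j$: for all sufficiently large $N$, some
polytope $Q$ with at most $N$ vertices satisfies
\begin{equation}\label{main-result}
  \delta_j(B_n,Q)\leq C\,\frac{j}{n}\,V_j(B_n)\NN,
\end{equation}
where $C$ is an absolute constant. Moreover, one can take
$C=2+O(\frac{\ln n}{n})$ as $n\to\infty$ \cite[Thm.~1.1 and Rmk.~1.2]{BH}.

The proof in \cite{BH} extends that of \cite{LSW}. The shadows of a random
inscribed polytope are identified as beta polytopes \cite{KTT}, and a dilation
is chosen from Affentranger's asymptotic formula for their volume
\cite{Affentranger}. The error is then estimated facet by facet, using the
Blaschke--Petkantschin formula and the second moment of the volume of a random
simplex \cite{Miles}. This raises the following question.
\begin{quote}
  \emph{Can the factor of dimension in \eqref{main-result} be obtained without
  computing the distribution of the facets?}
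\end{quote}
We show that it can, and the threshold for $N$ becomes explicit in the process.

\begin{theorem}\label{mainThm}
Let $n\geq 2$, $j\in[n]$ and $N\geq 12^{n-1}$. There exists an origin-symmetric
polytope $Q$ in $\R^n$ with at most $N$ vertices which satisfies
\eqref{main-result} with $C=216$.
\end{theorem}

One more union bound gives the asymptotic value of the constant.

\begin{proposition}\label{constProp}
There are numbers
\[
  C_n=2\ln 2+O\Big(\sqrt{\tfrac{\ln n}{n}}\Big)\qquad(n\to\infty)
\]
and integers $N_n$ such that, for all $n\geq 2$, $j\in[n]$ and $N\geq N_n$, the
polytope in Theorem~\ref{mainThm} can be chosen to satisfy \eqref{main-result}
with $C=C_n$.
\end{proposition}

Since $2\ln 2<1.39$, these two statements contain the theorem of Besau and
Hoehner together with their estimate of the constant.

\begin{remark}
For $j=n$, Gorodzha, Hoehner and Kur \cite{GHK} recently proved that the optimal
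error is of order $n^{-1/2}\vol_n(B_n)\NN$ once $N\geq e^{cn}$, where $c$ is a
large absolute constant. This is smaller than \eqref{main-result} by a factor of
$\sqrt n$. Their upper bound rests on the exact distribution of a random
boundary point of a random polytope. Our argument avoids such distributions and
does not recover this further factor.
\end{remark}

\begin{remark}
Several of our ingredients are borrowed. Dilating a random inscribed polytope so
that its expected size matches that of the ball is the construction of
\cite{LSW,BH}, and its symmetric version appears in \cite{GHK}.
Lemma~\ref{sampling-lem} is an instance of the sampling lemma from randomized
linear programming \cite{Clarkson,GW}; a closely related argument for random
convex hulls is given in \cite{HLO}. Lemma~\ref{doubling-lem} combines the usual
symmetrization by an independent copy with a pointwise form of the inequality
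$\delta_j(K,L)\leq 2V_j([K,L])-V_j(K)-V_j(L)$ from \cite[Sec.~2.2]{BH}. It was
suggested by the way Bollob\'as and Thomason \cite{BT} merge independent samples
to show that monotone properties have thresholds. Our contribution is the
observation that doubling and a pigeonhole choice of the sample size together
produce the factor $1/n$.
\end{remark}

\subsection{Background and notation}

We write $o$ for the origin, $[\,\cdot\,]$ for the convex hull of the listed
points or sets, and $\sigma$ for the uniform probability measure on $\S^{n-1}$.
The \emph{radial function} of a compact convex set $K\ni o$ is
$\rho(K,u):=\max\{t\geq 0:tu\in K\}$. We use Carath\'eodory's theorem in the
following form: every point of a $d$-dimensional face of a polytope is a convex
combination of at most $d+1$ vertices. Throughout,
\[
  \alpha:=\frac{2}{n-1}.
\]

\subsection{Overview}

In Section~\ref{sec-lemmas} we prove a lower bound for the expected size of a
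random polytope. In Section~\ref{sec-proof} we bound the error of its dilate by
the gain from doubling the sample, and we deduce Theorem~\ref{mainThm}. The
factor $1/n$ arises because $n-1$ consecutive doublings change $N^{-\alpha}$
only by a factor of $4$, while one of them accounts for at most a $1/(n-1)$
share of the total gain. Proposition~\ref{constProp} is proved in
Appendix~\ref{sec-appendix}.

\section{Background and lemmas}\label{sec-lemmas}

We assume that $n\geq 3$. The planar case is settled directly at the end of
Section~\ref{sec-proof}.

\subsection{The symmetric random polytope model}

Fix $H_0\in\Gr(n,j)$ and a unit vector $e\in H_0$. Let $X_1,X_2,\ldots$ be
independent random points with distribution $\sigma$, and for $m\geq n$ set
\[
  P_m:=[\pm X_1,\ldots,\pm X_m],\qquad R_m:=\rho(P_m|H_0,e),\qquad
  v_m:=\E[R_m^j].
\]
Proper subspaces are $\sigma$-null, so almost surely any $n$ of the vectors
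$e,X_1,X_2,\ldots$ are linearly independent. We work on this event. Then $o$ is
an interior point of $P_m$, and $0<v_m\leq v_{m+1}\leq 1$.

\subsection{The measure of a pair of caps}

For $h\in[0,1]$, let $\mu(h):=\P(|\langle X_1,e\rangle|>h)$. This nonincreasing
function does not depend on the choice of the unit vector $e$.

\begin{lemma}\label{caps-lem}
The function $\mu$ is convex, and
\[
  \tfrac1n(1-h^2)^{1/\alpha}\leq\mu(h)\leq(1-h^2)^{1/\alpha}.
\]
\end{lemma}

\begin{proof}
The density of $|\langle X_1,e\rangle|$ on $[0,1]$ is
$f(t)=c_n(1-t^2)^{\frac{n-3}{2}}$, where $c_n$ is a normalizing constant. It is
nonincreasing, so $\mu$ is convex. For $h<1$, the substitution
$1-t^2=(1-h^2)(1-s^2)$ gives
\[
  \mu(h)=\int_h^1f(t)\,\dint t
  =(1-h^2)^{\frac{n-1}{2}}\int_0^1\frac{s}{t}\,f(s)\,\dint s.
\]
Here $s\leq t\leq 1$, so $s^2\leq s/t\leq 1$. Hence the last integral lies
between $\E[\langle X_1,e\rangle^2]=1/n$ and $1$.
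\end{proof}

\subsection{A sampling lemma}

The next estimate comes from bounding, from above and from below, the
probability that one more pair of points moves the boundary of $P_m$ outward in
the direction $e$.

\begin{lemma}\label{sampling-lem}
For every $m\geq n^2$, we have $v_m\geq\big(1-(n^2/m)^{\alpha}\big)^{j/2}$.
\end{lemma}

\begin{proof}
Let $r_m:=\rho(P_m,e)$. Since $e\in H_0$, we have $r_m\leq R_m$. We claim that
\begin{equation}\label{sampling}
  \E[\mu(r_m)]\leq\P(r_{m+1}>r_m)\leq\frac{n}{m+1}.
\end{equation}

The point $r_{m+1}e$ lies in a facet of $P_{m+1}$, so it is a convex combination
of at most $n$ of the points $\pm X_i$. Thus there are at most $n$ indices
$i\in[m+1]$ for which deleting the pair $\pm X_i$ lowers the radial function at
$e$. By symmetry, each index has this property with probability
$\P(r_{m+1}>r_m)$. This proves the second inequality.

For the first, condition on $X_1,\ldots,X_m$. The point $z:=r_me$ is not in the
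linear span of any $n-1$ of the $X_i$, so it lies in no face of $P_m$ of
dimension at most $n-2$. It is therefore in the relative interior of a facet
$F$. Write the affine hull of $F$ as $\{x:\langle x,w\rangle=h\}$, where
$w\in\S^{n-1}$ and $0<h\leq r_m$. Any hyperplane supporting $P_{m+1}$ at $z$
contains $F$, and so equals this affine hull. If
$|\langle X_{m+1},w\rangle|>h$, then $P_{m+1}$ has points strictly on both sides
of the affine hull. In that case $z$ is an interior point of $P_{m+1}$, and
$r_{m+1}>r_m$. The conditional probability of $|\langle X_{m+1},w\rangle|>h$ is
$\mu(h)\geq\mu(r_m)$, and \eqref{sampling} follows.

By Lemma~\ref{caps-lem}, Jensen's inequality and \eqref{sampling},
\[
  \tfrac1n\big(1-\E[R_m]^2\big)^{1/\alpha}
  \leq\mu(\E[R_m])\leq\E[\mu(R_m)]\leq\E[\mu(r_m)]\leq\frac{n}{m}.
\]
Hence $\E[R_m]^2\geq 1-(n^2/m)^\alpha$. Finally, $v_m\geq\E[R_m]^j$ by Jensen's
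inequality.
\end{proof}

\section{Proof of Theorem \ref{mainThm}}\label{sec-proof}

\subsection{Step 1: Reduction to a single ray}

Let $\sigma_H$ be the uniform probability measure on $\S^{n-1}\cap H$. If $o$ is
an interior point of the convex body $K$, then polar coordinates in each
subspace $H$ turn \eqref{def:metric} into
\[
  \delta_j(B_n,K)=V_j(B_n)\int_{\Gr(n,j)}\int_{\S^{n-1}\cap H}
  \big|1-\rho(K|H,u)^j\big|\,\dint\sigma_H(u)\,\dint\nu_j(H).
\]
The distribution of $P_m$ is invariant under orthogonal maps, so $\rho(P_m|H,u)$
is distributed like $R_m$ for every pair $(H,u)$. By Fubini's theorem, for all
$t>0$,
\begin{equation}\label{one-ray}
  \E[\delta_j(B_n,tP_m)]=V_j(B_n)\,\E\big|1-t^jR_m^j\big|.
\end{equation}
The same computation shows that $v_m=\E[V_j(P_m)]/V_j(B_n)$.

\subsection{Step 2: Doubling the sample}

\begin{lemma}\label{doubling-lem}
For every $m\geq n$,
\[
  \E\big[\delta_j(B_n,v_m^{-1/j}P_m)\big]
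  \leq 2V_j(B_n)\Big(\frac{v_{2m}}{v_m}-1\Big).
\]
\end{lemma}

\begin{proof}
Let $Y:=R_m^j$, and let $Y'$ be the same quantity formed from the points
$X_{m+1},\ldots,X_{2m}$. Then $Y$ and $Y'$ are independent, and both have mean
$v_m$. Since $P_{2m}$ contains both polytopes, $\max\{Y,Y'\}\leq R_{2m}^j$. By
Jensen's inequality and the identity $|a-b|=2\max\{a,b\}-a-b$,
\[
  \E|Y-v_m|\leq\E|Y-Y'|=2\,\E[\max\{Y,Y'\}]-2v_m\leq 2(v_{2m}-v_m).
\]
Now divide by $v_m$ and apply \eqref{one-ray} with $t=v_m^{-1/j}$.
\end{proof}

\subsection{Step 3: The choice of sample size}

Let $k\geq 1$ be an integer such that $\ell:=\lfloor 2^{-k}N\rfloor\geq n$. The
$k$ ratios $v_{2m}/v_m$ with $m=\ell,2\ell,\ldots,2^{k-1}\ell$ have product
$v_{2^k\ell}/v_\ell\leq v_N/v_\ell$. Thus one of them is at most
$(v_N/v_\ell)^{1/k}$. For this $m$, the polytope $P_m$ has at most $2m\leq N$
vertices. By Lemma~\ref{doubling-lem}, some realization $Q$ of $v_m^{-1/j}P_m$
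satisfies
\begin{equation}\label{key}
  \delta_j(B_n,Q)\leq 2V_j(B_n)
  \bigg[\Big(\frac{v_N}{v_\ell}\Big)^{1/k}-1\bigg].
\end{equation}

Now let $N\geq 12^{n-1}$ and take $k=n-1$, so that $\ell\geq 2^{-n}N$. Since
$2^nn^2\leq 72^{(n-1)/2}$ for $n\geq 3$,
\[
  \eta:=(n^2/\ell)^\alpha\leq 72N^{-\alpha}\leq\tfrac12.
\]
In particular, $\ell\geq n^2$. Using $v_N\leq 1$, Lemma~\ref{sampling-lem} and
Bernoulli's inequality with the exponent $\frac{j}{2(n-1)}\leq 1$, we get
\[
  \Big(\frac{v_N}{v_\ell}\Big)^{1/k}
  \leq(1-\eta)^{-\frac{j}{2(n-1)}}
  \leq(1+2\eta)^{\frac{j}{2(n-1)}}
  \leq 1+\frac{j\eta}{n-1}.
\]
Therefore, by \eqref{key},
\[
  \delta_j(B_n,Q)\leq\frac{144j}{n-1}V_j(B_n)N^{-\alpha}
  \leq 216\,\frac{j}{n}\,V_j(B_n)\NN.
\]

For $n=2$, let $Q$ be a regular polygon inscribed in $B_2$ with
$M=2\lfloor N/2\rfloor\geq N/2$ vertices. It contains $\cos(\pi/M)B_2$, so
\[
  \delta_j(B_2,Q)\leq\Big(1-\cos^j\frac{\pi}{M}\Big)V_j(B_2)
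  \leq\frac{j\pi^2}{2M^2}V_j(B_2)\leq 4\pi^2\,\frac{j}{2}\,V_j(B_2)N^{-2}.
\]
As $4\pi^2<216$, the theorem is proved. \qed

\appendix

\section{Estimation of the constant in Proposition \ref{constProp}}
\label{sec-appendix}

For $n=2$ we take $C_2=216$, so let $n\geq 3$. We return to \eqref{key} and
improve on the trivial bound $v_N\leq 1$. Since $e\in H_0$, we have
$R_N\leq\max_{i\in[N]}|\langle X_i,e\rangle|$. For
$h:=(1-(nN)^{-\alpha})^{1/2}$, the union bound and Lemma~\ref{caps-lem} give
$\P(R_N>h)\leq N\mu(h)\leq 1/n$. Hence $v_N\leq h^j+(1-h^j)/n$.

Keep $n$, $j$ and $k$ fixed and let $N\to\infty$, so that $\ell\sim 2^{-k}N$. The
last estimate and Lemma~\ref{sampling-lem} yield
\begin{align*}
  v_N&\leq 1-\big(\tfrac j2+o(1)\big)\big(1-\tfrac1n\big)n^{-\alpha}N^{-\alpha},\\
  v_\ell&\geq 1-\big(\tfrac j2+o(1)\big)(2^kn^2)^{\alpha}N^{-\alpha}.
\end{align*}
Inserting these bounds in \eqref{key}, we obtain \eqref{main-result} with
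$C=C_{n,k}+o(1)$, where
\[
  C_{n,k}:=\frac nk\Big[(2^kn^2)^{\alpha}-\big(1-\tfrac1n\big)n^{-\alpha}\Big].
\]

Choose $k=\lceil\sqrt{n\ln n}\,\rceil$ and put $C_n:=C_{n,k}+1/n$. Then there is
an integer $N_n$ such that \eqref{main-result} holds with $C=C_n$ for all
$j\in[n]$ and all $N\geq N_n$. As $n\to\infty$, we have
$k^2/n^2=O(\frac{\ln n}{n})$, so
\[
  (2^kn^2)^\alpha=\exp\Big(\frac{2k\ln 2+4\ln n}{n-1}\Big)
  =1+\frac{2k\ln 2}{n}+O\Big(\frac{\ln n}{n}\Big).
\]
Also, $(1-\frac1n)n^{-\alpha}=1+O(\frac{\ln n}{n})$. It follows that
\[
  C_n=2\ln 2+O\Big(\frac{\ln n}{k}\Big)
  =2\ln 2+O\Big(\sqrt{\tfrac{\ln n}{n}}\Big),
\]
which proves Proposition~\ref{constProp}. \qed

\begin{thebibliography}{99}

\bibitem{Affentranger}
F.~Affentranger.
The convex hull of random points with spherically symmetric distributions.
\emph{Rend. Sem. Mat. Univ. Politec. Torino}, 49:359--383, 1991.

\bibitem{BH}
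F.~Besau and S.~Hoehner.
An intrinsic volume metric for the class of convex bodies in $\R^n$.
arXiv:2208.13927, 2022.

\bibitem{BHK}
F.~Besau, S.~Hoehner, and G.~Kur.
Intrinsic and dual volume deviations of convex bodies and polytopes.
\emph{Int. Math. Res. Not.}, 2021. arXiv:1905.08862.

\bibitem{BT}
B.~Bollob\'as and A.~Thomason.
Threshold functions.
\emph{Combinatorica}, 7:35--38, 1987.

\bibitem{Clarkson}
K.~L. Clarkson.
Las Vegas algorithms for linear and integer programming when the dimension is
small.
\emph{J. ACM}, 42:488--499, 1995.

\bibitem{GW}
B.~G\"artner and E.~Welzl.
A simple sampling lemma: analysis and applications in geometric optimization.
\emph{Discrete Comput. Geom.}, 25:569--590, 2001.

\bibitem{GHK}
Y.~Gorodzha, S.~Hoehner, and G.~Kur.
Approximating the Euclidean ball by polytopes: surprising rates in high
dimensions.
arXiv:2610.34651, 2026.

\bibitem{HLO}
S.~Hayakawa, T.~Lyons, and H.~Oberhauser.
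Estimating the probability that a given vector is in the convex hull of a random
sample.
\emph{Probab. Theory Related Fields}, 185:705--746, 2023.

\bibitem{KTT}
Z.~Kabluchko, D.~Temesvari, and C.~Th\"ale.
Expected intrinsic volumes and facet numbers of random beta-polytopes.
\emph{Math. Nachr.}, 292:79--105, 2019.

\bibitem{LSW}
M.~Ludwig, C.~Sch\"utt, and E.~Werner.
Approximation of the Euclidean ball by polytopes.
\emph{Studia Math.}, 173:1--18, 2006.

\bibitem{Miles}
R.~E. Miles.
Isotropic random simplices.
\emph{Adv. in Appl. Probab.}, 3:353--382, 1971.

\bibitem{SchneiderBook}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Cambridge University Press, second edition, 2014.

\end{thebibliography}

\end{document}
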